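\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title[Landau equation]
{A short proof of the analytic Gelfand-Shilov smoothing effect
for the spatially homogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of H.-G. Li and C.-J. Xu:
for $\gamma\ge0$, a smooth solution of the spatially homogeneous Landau
equation whose fluctuation around the Maxwellian stays small in $L^2$ obeys
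$S^1_1(\R^3)$ estimates with radius $c\min(t,1)^{1/2}$. We do not linearize the
equation. A single energy inequality in a Gaussian weighted space gives a
quadratic recursion for the Taylor coefficients of the density, and summing
this recursion proves the theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This note concerns the Cauchy problem for the spatially homogeneous Landau
equation
\begin{equation}\label{landau}
\partial_tf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for a density $f=f(t,v)$, $t\ge0$, $v\in\R^3$. The collision operator is
\begin{equation}\label{Q}
Q(a,u)(v)=\nabla\cdot\int_{\R^3}\phi(v-w)
\big(a(w)\nabla u(v)-\nabla a(w)\,u(v)\big)\,dw,
\end{equation}
with $\phi(z)=|z|^\gamma(|z|^2\mathbf{I}_3-z\otimes z)$ and $\gamma\ge0$.
Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ be the Maxwellian, which is a stationary
solution. The function $f=\mu+\sqrt\mu\,g$ solves \eqref{landau} exactly when
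the fluctuation $g$ solves
\begin{equation}\label{fluct}
\partial_tg+\mathcal{L}g=\Gamma(g,g),\qquad g|_{t=0}=\mu^{-1/2}(f_0-\mu),
\end{equation}
where $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu\,g,\sqrt\mu\,h)$ and
$\mathcal{L}g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$. As in \cite{LX}, a
\emph{smooth solution} of \eqref{fluct} is one that belongs to
$C^\infty(]0,+\infty[;\mathcal{S}(\R^3))$.

The analytic Gelfand-Shilov space $S^1_1(\R^3)$ consists of the smooth
functions $u$ such that, for some $B>0$,
\[
\sup_{v\in\R^3}|v^\beta\partial^\alpha u(v)|
\le B^{|\alpha|+|\beta|+1}\alpha!\,\beta!,\qquad\alpha,\beta\in\N^3.
\]

The Cauchy theory and the $C^\infty$ smoothing effect for \eqref{landau} are
due to Villani \cite{V} for $\gamma=0$ and to Desvillettes and Villani
\cite{DV} for $0<\gamma\le1$. Chen, Li and Xu \cite{ChLX} showed that these
solutions become analytic. Gelfand-Shilov smoothing was obtained by spectral
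methods for $\gamma=0$, see \cite{MPX}, and for radial solutions with
$\gamma=2$ in \cite{LW}. Li and Xu \cite{LX} then proved it for every
$\gamma\ge0$ by an energy method. Related results cover the inhomogeneous
equation \cite{CaLX,XX2}, analyticity in time \cite{XX1} and soft potentials
\cite{CXX}.

The result of \cite{LX} is stated with the creation operators
$A_{+,j}=\frac{v_j}{2}-\partial_j$, their products
$A_+^\alpha=A_{+,1}^{\alpha_1}A_{+,2}^{\alpha_2}A_{+,3}^{\alpha_3}$, and the
norms
\begin{equation}\label{grad}
\|\nabla^m_{\Ho_+}g\|^2_{L^2}
=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\|A_+^\alpha g\|^2_{L^2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LX}}]\label{main}
Let $\gamma\ge0$. There are $\epsilon_0,C>0$, depending only on $\gamma$, such
that every smooth solution $g$ of \eqref{fluct} with
$\|g\|_{L^\infty([0,+\infty[;L^2(\R^3))}\le\epsilon_0$ satisfies
\begin{equation}\label{goal}
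\tilde t^{\,m/2}\|\nabla^m_{\Ho_+}g(t)\|_{L^2}\le C^{m+1}m!,
\qquad t>0,\quad m\in\N,
\end{equation}
where $\tilde t=\min(t,1)$.
\end{theorem}

\begin{remark}\label{GS}
Let $\Ho=-\Delta+\frac{|v|^2}{4}$. It follows from \eqref{goal} that, for some
$c>0$, the function $e^{c\tilde t^{1/2}\Ho^{1/2}}g(t)$ is bounded in $L^2$
uniformly in $t$. In particular $g(t)\in S^1_1(\R^3)$ for $t>0$.
\end{remark}

Our proof starts from the identity
$\sqrt\mu\,A_{+,j}g=-\partial_j(\sqrt\mu\,g)$, which already appears in
\cite[Section 2]{LX}. It gives
\begin{equation}\label{conj}
\|A_+^\alpha g\|_{L^2}=\|\partial^\alpha(f-\mu)\|_{L^2(\mu^{-1}dv)},
\end{equation}
so the theorem is a statement about ordinary derivatives of $f$. We then make
three simplifications.

First, we estimate $f$ itself, using \eqref{landau} instead of \eqref{fluct}.
The operator $\mathcal{L}$ never appears, so the commutator estimates and the
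bounds on Hermite functions of \cite{LX,XX2} are not needed. The derivatives of
$\mu$ require no separate treatment, since $\mu$ is also a solution.
Second, we get the trilinear estimate from a pointwise bound on $\phi(v-w)$
that holds for all $v$ and $w$. This replaces the three regions, the Taylor
expansions and the projections of \cite{LX}.
Third, we sum over all derivatives instead of proving a factorial bound for each
order. No combinatorial sum has to be estimated.

Several ingredients come from earlier work. The unlinearized equation is
differentiated in \cite{ChLX}, without the Gaussian weight. The time weight
$t^{m/2}$ is that of \cite{LX}. In \cite{XX2} the term $\Gamma(g,g)$ is handled
by a bilinear Leibniz rule and one trilinear estimate; we treat the whole
equation in that way. Propositions \ref{tri} and \ref{coer} are versions of
known estimates that go back to Guo \cite{G}; see also \cite{LX} and
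\cite{CaLX}, where the dissipation norm is written with a cross product, as it
is here. We prove both directly. The final summation is Cauchy's method of
majorants; compare \cite{KM} for sums of norms of derivatives in evolution
equations.

Section \ref{S2} contains the trilinear estimate, Section \ref{S3} the
coercivity, and Section \ref{S4} the proof of Theorem \ref{main}. These three
sections use no result from the references. Remark \ref{GS} is justified in the
Appendix.

\section{Analysis of the collision operator}\label{S2}

All functions are real valued, and $\jp v=(1+|v|^2)^{1/2}$. Constants,
including those implicit in $\lesssim$, depend only on $\gamma$. We set
\[
(u,h)=\int_{\R^3}uh\,\mu^{-1}dv,\qquad \|u\|^2=(u,u),\qquad
Du=\mu\nabla(\mu^{-1}u)=\nabla u+vu,
\]
and we work in $\E=\sqrt\mu\,\mathcal{S}(\R^3)$, with the topology carried over
from $\mathcal{S}(\R^3)$. For $a\in\E$, every derivative of $\phi*a$ has
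polynomial growth. Hence $Q$ maps $\E\times\E$ into $\E$, and the integrations
by parts below produce no boundary terms.

\subsection*{Representations of the collision operator}

\begin{lemma}
For $a,u,h\in\E$ we have
\begin{gather}
\partial_jQ(a,u)=Q(\partial_ja,u)+Q(a,\partial_ju),\label{leibniz}\\
(Q(a,u),h)=-\iint a(w)\big(\phi(z)\nabla u+2|z|^\gamma z\,u\big)\cdot Dh\;
\mu^{-1}\,dw\,dv,\label{weak}\\
(Q(\mu,u),h)=-\int(\phi*\mu)Du\cdot Dh\;\mu^{-1}dv,\label{weakmu}
\end{gather}
where $z=v-w$, and $u$, $h$, $\mu^{-1}$ are functions of $v$.
\end{lemma}

\begin{proof}
Derivatives commute with convolution, which gives \eqref{leibniz}. For the
other two formulas, integrate by parts in $v$, using
$\nabla(\mu^{-1}h)=\mu^{-1}Dh$. Then \eqref{weak} follows by integrating by
parts in $w$, since $\operatorname{div}\phi(z)=-2|z|^\gamma z$. Formula
\eqref{weakmu} follows from $\nabla\mu(w)=-w\mu(w)$ and
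$\phi(v-w)w=\phi(v-w)v$.
\end{proof}

\subsection*{The trilinear estimate}
For $v,\xi\in\R^3$ and $u\in\E$, define
\begin{gather*}
|\xi|_v=\jp v^{\gamma/2}\big(|\xi|^2+|v\times\xi|^2\big)^{1/2},\\
N_u(v)=|\nabla u(v)|_v+\jp v^{1+\gamma/2}|u(v)|,\qquad \tn u=\|N_u\|.
\end{gather*}
Clearly $\|\partial_ju\|\le\tn u$. Since $|\cdot|_v$ is a norm on $\R^3$ and
$|v|_v\le\jp v^{1+\gamma/2}$, we also have
\begin{equation}\label{ND}
|Du|_v\le N_u\le|Du|_v+2\jp v^{1+\gamma/2}|u|.
\end{equation}

\begin{proposition}\label{tri}
There is $C_0>0$ such that, for all $a,u,h\in\E$,
\[
|(Q(a,u),h)|\le C_0\|a\|\,\tn u\,\tn h.
\]
\end{proposition}

\begin{proof}
By Lagrange's identity,
\begin{equation}\label{cross}
\phi(z)\xi\cdot\eta=|z|^\gamma(z\times\xi)\cdot(z\times\eta).
\end{equation}
For $z=v-w$, the Cauchy-Schwarz inequality gives
\[
|z|\le\jp v\jp w,\qquad
|z\times\xi|\le|v\times\xi|+|w||\xi|
\le\jp w\big(|\xi|^2+|v\times\xi|^2\big)^{1/2}.
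\]
Therefore
\[
|\phi(z)\xi\cdot\eta|\le\jp w^{\gamma+2}|\xi|_v|\eta|_v,\qquad
|z|^{\gamma+1}|\eta|\le\jp w^{\gamma+2}\jp v^{1+\gamma/2}|\eta|_v.
\]
By \eqref{ND}, the integrand in \eqref{weak} is thus bounded in modulus by
$2\jp w^{\gamma+2}|a(w)|\,N_uN_h\,\mu^{-1}$. The Cauchy-Schwarz inequality in
$v$ and in $w$ gives the claim, with
$C_0=2\big(\int\jp w^{2\gamma+4}\mu(w)\,dw\big)^{1/2}$.
\end{proof}

\section{The coercivity of the collision operator}\label{S3}

\begin{proposition}\label{coer}
There are $\kappa>0$ and $0<\epsilon_0\le1$ such that, for all $f,u\in\E$ with
$\|f-\mu\|\le\epsilon_0$,
\[
(Q(f,u),u)\le\|u\|^2-\kappa\tn u^2.
\]
\end{proposition}

\begin{proof}
Put $J=\int|Du|_v^2\,\mu^{-1}dv$. Given $v$, let $\Omega=\{|w|\le1\}$ if
$|v|\ge2$, and $\Omega=\{|w|\ge3\}$ if $|v|<2$. For $w\in\Omega$ we have
$|v-w|\ge\max(1,|v|/2)\ge\jp v/3$. By \eqref{cross} and the rotation invariance
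of $\Omega$ and $\mu$,
\begin{align*}
(\phi*\mu)(v)\xi\cdot\xi
&\gtrsim\jp v^\gamma\int_\Omega|v\times\xi-w\times\xi|^2\mu(w)\,dw\\
&=\jp v^\gamma\int_\Omega
\Big(|v\times\xi|^2+\frac23|w|^2|\xi|^2\Big)\mu(w)\,dw
\gtrsim|\xi|_v^2.
\end{align*}
So \eqref{weakmu} yields
\begin{equation}\label{c1}
J\lesssim-(Q(\mu,u),u).
\end{equation}

Next, the divergence of $\jp v^\gamma v\,u^2\mu^{-1}$ has integral zero, and it
equals
\begin{multline*}
\Big(u^2\,\nabla\cdot(\jp v^\gamma v)
+\jp v^\gamma\big(2u\,v\cdot Du-|v|^2u^2\big)\Big)\mu^{-1}\\
\le\jp v^\gamma\Big(\big(3+\gamma-\tfrac12|v|^2\big)u^2+2|Du|^2\Big)\mu^{-1}.
\end{multline*}
The function $\jp v^\gamma(3+\gamma-\frac12|v|^2)+\frac14\jp v^{\gamma+2}$ is
bounded above, so integration gives
\begin{equation}\label{c2}
\|\jp v^{1+\gamma/2}u\|^2\lesssim J+\|u\|^2.
\end{equation}

By \eqref{ND}, \eqref{c1} and \eqref{c2}, there is $\kappa>0$ such that
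\[
2\kappa\tn u^2\le\|u\|^2-(Q(\mu,u),u).
\]
Take $\epsilon_0=\min(1,\kappa/C_0)$. Proposition \ref{tri} then gives
$(Q(f-\mu,u),u)\le\kappa\tn u^2$, and we add the last two inequalities.
\end{proof}

\section{Gelfand-Shilov smoothing effect}\label{S4}

From now on, $\epsilon_0$ is the constant of Proposition \ref{coer}.

\begin{proposition}\label{taylor}
There is $0<\delta\le1$, depending only on $\gamma$, with the following
property. If $0<T\le1$ and $f\in C^1([0,T];\E)$ satisfies $\partial_tf=Q(f,f)$
and $\|f-\mu\|\le\epsilon_0$ on $[0,T]$, then
\[
\sum_{\alpha\ne0}\frac{(\delta\sqrt T)^{|\alpha|}}{\alpha!}
\|\partial^\alpha f(T)\|\le\frac12.
\]
\end{proposition}

\begin{proof}
For $\alpha\in\N^3$ set
\[
u_\alpha=\frac{t^{|\alpha|/2}}{\alpha!}\,\partial^\alpha f,\qquad
x_\alpha=\sup_{[0,T]}\|u_\alpha\|
+\Big(\int_0^T\tn{u_\alpha}^2dt\Big)^{1/2}<\infty.
\]
Since $\|\mu\|=1$, we have $\|f\|\le2$, and Proposition \ref{coer} gives
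$\frac{d}{dt}\|f\|^2+2\kappa\tn f^2\le8$. Hence
\begin{equation}\label{zero}
\int_0^T\tn f^2dt\le6/\kappa,\qquad x_0\le2+\sqrt{6/\kappa}.
\end{equation}

\smallskip
\noindent\emph{The recursion.}
Let $\alpha\ne0$. Iterating \eqref{leibniz}, we obtain for $0<t\le T$
\begin{equation}\label{energy}
\frac{d}{dt}\|u_\alpha\|^2=\frac{|\alpha|}{t}\|u_\alpha\|^2
+2\sum_{\beta\le\alpha}\big(Q(u_\beta,u_{\alpha-\beta}),u_\alpha\big).
\end{equation}
Choose a largest entry $\alpha_j$ of $\alpha$ and put $\alpha'=\alpha-e_j$,
where $e_j$ is the $j$th unit vector. Then
$u_\alpha=\sqrt t\,\partial_ju_{\alpha'}/\alpha_j$ and $|\alpha|\le3\alpha_j^2$,
so the first term on the right of \eqref{energy} is at most
$3\tn{u_{\alpha'}}^2$. In the sum, apply Proposition \ref{coer} to the term
$\beta=0$ and Proposition \ref{tri} to all the others. This gives
\[
\frac{d}{dt}\|u_\alpha\|^2+2\kappa\tn{u_\alpha}^2
\le3\tn{u_{\alpha'}}^2+2\|u_\alpha\|^2
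+2C_0\big(\|u_\alpha\|\,\tn f+R_\alpha\big)\tn{u_\alpha},
\]
where $R_\alpha=\sum_{0<\beta<\alpha}\|u_\beta\|\,\tn{u_{\alpha-\beta}}$, and
$0<\beta<\alpha$ means $\beta\le\alpha$ with $\beta\ne0,\alpha$. By Young's
inequality,
\[
\frac{d}{dt}\|u_\alpha\|^2+\kappa\tn{u_\alpha}^2
\lesssim\big(1+\tn f^2\big)\|u_\alpha\|^2+\tn{u_{\alpha'}}^2+R_\alpha^2.
\]
We have $u_\alpha(0)=0$ and
$\|R_\alpha\|_{L^2(0,T)}\le\sum_{0<\beta<\alpha}x_\beta x_{\alpha-\beta}$.
Gronwall's lemma and \eqref{zero} therefore give
\begin{equation}\label{rec}
x_\alpha\le K\Big(x_{\alpha'}
+\sum_{0<\beta<\alpha}x_\beta\,x_{\alpha-\beta}\Big),
\end{equation}
where $K$ depends only on $\gamma$. By \eqref{zero} we may assume
$K\ge x_0+1$.

\smallskip
\noindent\emph{The summation.}
Let $\delta=1/(12K^3)$ and
$S_n=\sum_{1\le|\alpha|\le n}\delta^{|\alpha|}x_\alpha$, so that $S_0=0$.
Multiply \eqref{rec} by $\delta^{|\alpha|}$ and sum over $1\le|\alpha|\le n$.
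A given multi-index equals $\alpha'$ for at most three $\alpha$, and in the
quadratic term both $|\beta|$ and $|\alpha-\beta|$ lie between $1$ and $n-1$.
Thus
\[
S_n\le3K\delta\,(x_0+S_{n-1})+KS_{n-1}^2.
\]
If $S_{n-1}\le\frac1{2K}$, this gives
$S_n\le3K^2\delta+\frac1{4K}=\frac1{2K}$. Hence
$S_n\le\frac1{2K}\le\frac12$ for every $n$. Since
$\|u_\alpha(T)\|\le x_\alpha$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f=\mu+\sqrt\mu\,g$ belongs to $C^\infty(]0,+\infty[;\E)$ and
solves $\partial_tf=Q(f,f)$. By continuity in time,
$\|f(t)-\mu\|=\|g(t)\|_{L^2}\le\epsilon_0\le1$ for every $t>0$. This is
\eqref{goal} for $m=0$, with any $C\ge1$.

Let $m\ge1$, fix $t>0$ and put $T=\tilde t/2$. Proposition \ref{taylor} applies
to the solution $s\mapsto f(t-T+s)$, $0\le s\le T$, and also to the stationary
solution $\mu$. By \eqref{grad}, \eqref{conj} and $m!/\alpha!\ge1$,
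\[
\|\nabla^m_{\Ho_+}g(t)\|_{L^2}
\le\sum_{|\alpha|=m}\frac{m!}{\alpha!}
\big(\|\partial^\alpha f(t)\|+\|\partial^\alpha\mu\|\big)
\le\frac{m!}{(\delta\sqrt T)^m}.
\]
This is \eqref{goal} with $C=\sqrt2/\delta$.
\end{proof}

\section{Appendix}

\subsection*{Gelfand-Shilov space}
We deduce Remark \ref{GS} from Theorem \ref{main}, following the appendix of
\cite{LX}. For $u\in\mathcal{S}(\R^3)$ and $m\in\N$ we claim that
\[
\|\Ho^{m/2}u\|_{L^2}\le\|\nabla^m_{\Ho_+}u\|_{L^2}.
\]
This is trivial for $m=0$. If it holds for $m$, then the identities
$\Ho A_{+,j}=A_{+,j}(\Ho+1)$ and $\sum_jA_{+,j}^*A_{+,j}=\Ho+\frac32$ give
\begin{align*}
\|\nabla^{m+1}_{\Ho_+}u\|_{L^2}^2
&=\sum_{j=1}^3\|\nabla^m_{\Ho_+}A_{+,j}u\|_{L^2}^2
\ge\sum_{j=1}^3(\Ho^mA_{+,j}u,A_{+,j}u)_{L^2}\\
&=\big((\Ho+\tfrac32)(\Ho+1)^mu,u\big)_{L^2}
\ge\|\Ho^{(m+1)/2}u\|_{L^2}^2,
\end{align*}
which proves the claim. With $c=1/(2C)$, the estimate \eqref{goal} now yields
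\[
\big\|e^{c\tilde t^{1/2}\Ho^{1/2}}g(t)\big\|_{L^2}
\le\sum_{m\ge0}c^mC^{m+1}=2C,\qquad t>0.
\]
Finally, a function $u\in L^2(\R^3)$ lies in $S^1_1(\R^3)$ if and only if
$e^{\tau\Ho^{1/2}}u\in L^2(\R^3)$ for some $\tau>0$; see
\cite[Theorem 2.1]{GPR}. Hence $g(t)\in S^1_1(\R^3)$ for every $t>0$.

\end{document}
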